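\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}

\title{O-minimal cohomology: finiteness and invariance\\ for arbitrary definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

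\begin{document}
\maketitle

\begin{abstract}
We show that every definable set in every o-minimal structure has finitely generated cohomology, which does not change in elementary extensions or in o-minimal expansions. No compactness, group operation or definable choice is assumed. More generally, direct images of constructible sheaves are constructible and satisfy generic base change. As applications we answer two questions of Berarducci and Fornasiero, on decreasing families and on acyclic coverings.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The sheaf cohomology of semialgebraic sets, studied by Delfs \cite{Delfs85}, was carried over to o-minimal structures by Edmundo, Jones and Peatfield \cite{EJP06}. The cohomology of a definable set $X$ is defined to be that of its space of types $\w X$. This space is far from being a finite complex, and it changes when we enlarge the model or the language. So one has to ask whether its cohomology is finitely generated, and whether it is unaffected by such enlargements.

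In expansions of fields both questions are settled by triangulation. Berarducci and Fornasiero \cite{BF} settled them for definably compact sets in expansions of ordered groups. Edmundo and Prelli \cite{EP15} extended this, still in expansions of groups, to definably compact spaces and to invariance with definably compact supports and arbitrary sheaves. They also treated definably compact groups in arbitrary structures, by a reduction to products of group-intervals. Cubides Kovacsics, Edmundo and Ye \cite{CEY22} obtained finiteness and invariance with definably compact supports over an ordered group with a point at infinity, and applied them to definable families. These results rely on group operations, and on the compactness of the space or of the supports. To our knowledge the case of a general definable set has remained open even in expansions of groups (cf.\ \cite[\S4]{Ber09}). We remove both hypotheses.

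\begin{theorem}\label{main}
Let $M$ be any o-minimal structure, $X$ any definable set or definable space, and $G$ a finitely generated Abelian group.
\begin{enumerate}
\item The groups $H^k(X;G)$ are finitely generated, and vanish for $k>\dim X$.
\item If $N$ is an elementary extension or an o-minimal expansion of $M$, the natural map $H^*(X;G)\to H^*(X(N);G)$ is an isomorphism.
\item If $(X_t)_{t\in T}$ is a definable family of definable sets, then $T$ has a finite definable partition on each piece of which the isomorphism type of $H^*(X_t;G)$ is constant.
\end{enumerate}
\end{theorem}

Parts (1) and (3) hold for all constructible sheaves (Corollary \ref{finite} and Theorem \ref{families}), and part (2) holds for all sheaves (Theorem \ref{invariance}). The vanishing is a direct consequence of a theorem of Scheiderer \cite{Sch92}. The rest follows from Theorem \ref{direct}, which says that direct images under arbitrary continuous definable maps preserve constructibility and commute with the passage to almost all fibres.

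We also answer Questions 10.9 and 7.3 of \cite{BF}. The cohomology of a decreasing definable family of definably compact sets is eventually that of its intersection, in any o-minimal structure (Theorem \ref{limit}). In an expansion of a group, every definably compact set has a finite open covering whose non-empty intersections are acyclic (Theorem \ref{goodcover}).

The main difficulty is that the usual tools are missing. There is no distance function, so a set need not be exhausted by a definable family of definably compact sets. Even a closed box may fail to be definably normal (Example \ref{nonnormal}), whereas the existing treatments of the homotopy axiom and of base change \cite{EJP06,EP20} go through normality. Our substitute is the observation that the realizations of a complete type meet every closed box in a connected set (Lemma \ref{typebox}). We use it twice. First, it shows that every open definable set is a finite union of open sets with convex fibres. This yields the homotopy axiom, and the main theorem for open subsets of $M^n$. Second, it shows that the cohomology of the preimage of a box stabilizes as the box shrinks to a point, uniformly in the point. This yields the constructibility of direct images from a cell. An induction on dimension then gives the general case.

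The general facts on sheaves that we need are stated in the appendix.

\section{Topological preliminaries}

Throughout, $M$ is an o-minimal expansion of a dense linear order without endpoints, and ``definable'' allows parameters. We freely use cell decomposition, over any set of parameters, and dimension theory \cite[Ch.~3, 4]{Dries98}. In particular, cells are definably connected and locally closed, a coordinate projection maps each cell homeomorphically onto an open cell, and $\dim(\ov X\setminus X)<\dim X$ for $X\neq\emptyset$. We put $\dim\emptyset=-\infty$. A {\bf closed box} is a product of intervals $[a_i,b_i]$ with $a_i\le b_i$. {\bf Definably compact} means closed and bounded.

For a definable set $X$, let $\w X$ be the space of complete types over $M$ containing $X$, with the basis of open sets $\w U$, for $U\subset X$ definable and open in $X$. It is a spectral space \cite{EJP06}, and it is connected if and only if $X$ is definably connected. If $Y\subset X$ is definable, then $\w Y$ is a subspace of $\w X$.

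Fix a commutative Noetherian ring $\Lambda$, for instance $\Z$. A {\bf sheaf on $X$} is a sheaf $\F$ of $\Lambda$-modules on $\w X$, and $H^*(X;\F):=H^*(\w X;\F)$. We use the same letter for a module and the associated constant sheaf, for a continuous definable map and the induced map on types, and often for a sheaf and its inverse images. We call $X$ {\bf acyclic} if it has the cohomology of a point with coefficients in every Abelian group. A sheaf on $X$ is {\bf constructible} if $X$ has a finite definable partition on each piece of which the sheaf is constant with finitely generated stalk.

An {\bf extension} of $M$ is an o-minimal structure $N$, in a possibly larger language, whose reduct to the language of $M$ is an elementary extension of $M$. Restriction of types is a continuous map $\theta\colon\w{X(N)}\to\w X$. If $X\subset T\times M^n$ and $S\subset T$, we put $X_S:=X\cap(S\times M^n)$. For $t\in T(N)$, the fibre $X_t\subset N^n$ is regarded as a definable set of $N$. There is a continuous map
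\[
\theta_t\colon\w{X_t}\to\w X,\qquad \tp(x/N)\mapsto\tp(t,x/M),
\]
and we call the induced map in cohomology the restriction to $X_t$.

\begin{lemma}\label{topcells}
Given a finite definable partition of $X\neq\emptyset$, there are disjoint cells $C_1,\dots,C_l$, each open in $X$ and contained in a piece of the partition, such that $\dim(X\setminus\bigcup_iC_i)<\dim X$.
\end{lemma}

\begin{proof}
We may assume that the pieces are cells. Let $d=\dim X$. Let $Z$ be the closure of the union of the pieces of dimension $<d$ and of the frontiers of all the pieces, so that $\dim Z<d$. The sets $C\setminus Z$, for $C$ a piece, are closed in $X\setminus Z$ and partition it. Hence they are open in $X$. Decompose them into cells and keep those of dimension $d$. These are open in $X$, since a cell is open in any cell of the same dimension that contains it.
\end{proof}

The next example shows why we must avoid normality.

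\begin{example}\label{nonnormal}
Let $M$ be an $\aleph_1$-saturated elementary extension of $(\R,<,x\mapsto x+1)$ and let $h>\R$. Let $U$ and $V$ be open definable neighbourhoods, in $[0,h]^2$, of the disjoint closed sets $y=x$ and $y=x+1$. Take $b\in(0,h)$ at infinite distance from $0$, $h$ and the parameters of $U$ and $V$. By quantifier elimination, all the points $(b,y)$ with $b<y<b+1$ have the same type over these parameters. Some of them lie in $U$ and some in $V$, so $U\cap V\ne\emptyset$.
\end{example}

\section{Types and boxes}

For $A\subset M$ and a complete $n$-type $p$ over $A$, let $[p]\subset\w{M^n}$ be the set of types over $M$ extending $p$. The following lemma is suggested by the semi-monotone sets of Basu, Gabrielov and Vorobjov \cite{BGV13a,BGV13b}, for which connectedness of the sections by coordinate subspaces implies connectedness of the intersections with coordinate cones. The point here is that a section of a complete type by a coordinate hyperplane is again a complete type.

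\begin{lemma}\label{typebox}
Let $Q\subset M^n$ be a finite intersection of half-spaces $\{x_i\le c\}$ and $\{x_i\ge c\}$, with $c\in M$. For all $A$ and $p$ as above, $[p]\cap\w Q$ is connected or empty.
\end{lemma}

\begin{proof}
We argue by induction on the number of half-spaces, for all $A$ and $p$ at once. The set $[p]$ is the directed intersection of the connected sets $\w C$, where $C$ ranges over the $A$-definable cells in $p$. So it is connected, by Fact \ref{spectral}(2) in degree $0$.

Now let $Q=Q'\cap\{x_i\le c\}$, the other case being symmetric. The set $E=[p]\cap\w{Q'}$ is connected or empty by induction. Let $E^{\le}$, $E^{=}$, $E^{\ge}$ be its closed subsets defined by $x_i\le c$, $x_i=c$, $x_i\ge c$. Modulo $x_i=c$, a formula $\varphi(x,c)$ over $A\cup\{c\}$ is equivalent to the formula $\varphi(x,x_i)$ over $A$. So $p\cup\{x_i=c\}$ is either inconsistent or determines a complete type over $A\cup\{c\}$. By induction $E^=$ is connected or empty.

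Suppose that $E^\le$ is the disjoint union of two non-empty closed sets $E_1,E_2$. We may assume $E^=\subset E_1$. Then $E$ is the disjoint union of the non-empty closed sets $E_2$ and $E_1\cup E^\ge$, a contradiction.
\end{proof}

By compactness we obtain a statement about definable sets.

\begin{theorem}\label{boxes}
Every definable set $S\subset M^n$ has a finite partition into cells $S'$ such that, for every closed box $Q$, the set $S'\cap Q$ is contained in a single definably connected component of $S\cap Q$. The same partition has this property in every elementary extension.
\end{theorem}

\begin{proof}
For $x,y\in S$ let $Q(x,y)$ be the smallest closed box containing them. Write $x\sim y$ if they lie in the same definably connected component of $S\cap Q(x,y)$. A cell decomposition of $\{(x,y,z):z\in S\cap Q(x,y)\}$ partitions each $S\cap Q(x,y)$ into boundedly many uniformly definable cells. Two of these lie in the same component exactly when they are joined by a chain in which, of any two consecutive cells, one meets the closure of the other. So a single formula defines $\sim$ in $M$ and in all its elementary extensions.

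Let $p\in\w S$, and let $x,y$ realize $p$ in some $N\succ M$. By Lemma \ref{typebox}, applied in $N$ with $A=M$, we have $x\sim y$. By compactness there is a set $S_p\in p$ all of whose pairs of points satisfy $\sim$. Finitely many $S_p$ cover $S$, and any partition into cells subordinate to this covering will do.
\end{proof}

\section{Acyclicity of cells}

Coverings of open definable sets by open cells are known under additional hypotheses \cite{Wil05,EEP14}, and up to permutation of coordinates in structures with definable choice \cite{EMPRT17}. We use a larger class of sets, whose boundary functions need not be continuous and which need not have definable sections.

\begin{definition}
Let $X$ be a definable set. A {\bf strip} over $X$ is an open definable set $W\subset X\times M$ all of whose fibres $W_x$ are convex, possibly empty.

{\bf Towers} $W\subset X\times M^m$ over $X$ are defined by induction on $m$. For $m=0$ they are the open definable subsets of $X$. For $m>0$ they are the strips over $X\times M^{m-1}$ whose projection to $X\times M^{m-1}$ is a tower over $X$. The {\bf base} of a tower is its projection to $X$, an open subset of $X$.
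\end{definition}

Strips are closed under finite intersections. Towers remain towers in every extension of $M$. The pullback of a tower with base $V$ along a continuous definable map $g\colon X'\to X$ is a tower with base $g^{-1}(V)$.

\begin{lemma}\label{towers}
Every open definable set $O\subset X\times M^m$ is a finite union of towers over $X$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. Indeed, we can then write $O$ as a finite union of strips $W$ over $X\times M^{m-1}$, write the projection of each $W$ as a finite union of towers $V$ by induction, and take the sets $W\cap(V\times M)$. We may also assume that $X=M^n$ and $O\neq\emptyset$.

Let $l$ bound the number of convex components of the fibres $O_x$. For $1\le i\le l$, let $O^i$ be the definable set whose fibre over $x$ is the $i$-th component of $O_x$ from the left, or is empty if there is none. Take a cell decomposition of $M^{n+1}$ compatible with $O$. Over each cell $D$ of the induced decomposition of $M^n$, the set $O^i$ is empty or is the band between two continuous (or infinite) functions. So $O^i\cap(D\times M)$ is open in $D\times M$. Partition each $D$ as in Theorem \ref{boxes}, and let $D_1,\dots,D_r$ be all the resulting cells. For $\sigma\colon\{1,\dots,r\}\to\{1,\dots,l\}$ put
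\[
W'_\sigma=\bigcup_jO^{\sigma(j)}\cap(D_j\times M),
\]
and let $W_\sigma\subset O$ be its interior. If $W'_\sigma$ contains $U\times\{y\}$ and $U\times\{y'\}$, it contains $U\times[y,y']$. It follows that $W_\sigma$ has convex fibres, so it is a strip.

Let $(b,c)\in O$. Choose a closed box $Q$ with $b$ in its interior and an open interval $J\ni c$ such that $Q\times J\subset O$. For $x\in Q$ let $i(x)$ be the index with $\{x\}\times J\subset O^{i(x)}$. The function $i$ has definable level sets and is locally constant on each $D\cap Q$. By the choice of the $D_j$, it is constant on each $D_j\cap Q$. So $Q\times J\subset W'_\sigma$ for some $\sigma$, and then $(b,c)\in W_\sigma$.
\end{proof}

\begin{proposition}\label{vietoris}
Let $W$ be a tower over $X$ with base $V$, and let $\F$ be a sheaf on $X$. Then the projection induces an isomorphism $H^*(V;\F)\to H^*(W;\F)$. In particular, non-empty towers over a point are acyclic.
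\end{proposition}

\begin{proof}
It suffices to treat strips. Let $\pi\colon X\times M\to X$ be the projection. By Lemma \ref{towers}, the sets $\w W$, for $W$ a strip, form a basis of $\w{X\times M}$.

Let $W=W_1\cup\dots\cup W_l$, where $W$ and the $W_i$ are strips. For $U\subset X$ open and definable, write $\Lambda_U$ for the constant sheaf on $U$ extended by zero. We claim that the complex of sheaves on $X$
\begin{equation}\label{cech}
\cdots\to\bigoplus_{i<j}\Lambda_{\pi(W_i\cap W_j)}\to\bigoplus_i\Lambda_{\pi(W_i)}\to\Lambda_{\pi(W)}\to0
\end{equation}
is exact. Let $b\in X(N)$, with $N\succ M$. If $W_b$ is empty, the stalk of \eqref{cech} at $\tp(b/M)$ is zero. Otherwise it is the augmented chain complex of the nerve of the covering of the interval $W_b$ by the open intervals $(W_i)_b$. This nerve depends only on the order type of the finite set of endpoints. So it is also the nerve of a covering of a real interval by open intervals, and is contractible. This proves the claim.

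Applying $\operatorname{Hom}(-,\F)$ to \eqref{cech}, we see that $W\mapsto\F(\pi(W))$ satisfies the sheaf condition for finite coverings by strips. By quasi-compactness it defines a sheaf on $X\times M$. As $W$ ranges over the strips containing a type $p$, the sets $\pi(W)$ form a basis of neighbourhoods of $\pi(p)$. So this sheaf has the same stalks as $\pi^*\F$, and
\[
(\pi^*\F)(W)=\F(\pi(W)).
\]
If $\F$ is injective, $\operatorname{Hom}(-,\F)$ is exact, so $\pi^*\F$ has no higher \v Cech cohomology for finite coverings of strips by strips. By Fact \ref{spectral}(4) it has no higher cohomology on any strip. For general $\F$, take an injective resolution $\mathcal I^*$. Then $H^*(W;\pi^*\F)$ is the cohomology of the complex $(\pi^*\mathcal I^*)(W)=\mathcal I^*(\pi(W))$, as required.
\end{proof}

\begin{corollary}\label{homotopy}
Let $\F$ be a sheaf on $X$.
\begin{enumerate}
\item Let $P$ be a cell or a non-empty product of intervals of any kind. Then $H^*(X;\F)\to H^*(X\times P;\F)$ is an isomorphism, and its inverse is the restriction to any slice $X\times\{u\}$. In particular $P$ is acyclic.
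\item Let $g\colon Y\to X$ and $h\colon[a,b]\times Y'\to Y$ be continuous and definable, with $g\circ h_u$ independent of $u\in[a,b]$. Then $h_a$ and $h_b$ induce the same map $H^*(Y;\F)\to H^*(Y';\F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $P$ is an open cell, $X\times P$ is a tower with base $X$. Every cell is definably homeomorphic to an open cell. A product of intervals is a retract of a product of open intervals, by a map built from $\min$ and $\max$, and a retract of an isomorphism is an isomorphism. This proves (1), and (2) follows.
\end{proof}

In the situation of (2) we say that $h_a$ and $h_b$ are {\bf homotopic over $X$}. Taking for $X$ a point, we get the homotopy axiom in every o-minimal structure.

\section{Direct images from open sets}

In this section the coefficients are in a fixed $\Lambda$-module $G$, which we often omit from the notation. We begin with families of open sets.

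\begin{proposition}\label{openfam}
Let $T$ be definable and let $O\subset T\times M^d$ be definable and open in $T\times M^d$. There is a finite definable partition of $T$ with the following property. If $S$ is an acyclic definable subset of one of the pieces, $N$ is an extension of $M$ and $s\in S(N)$, then the restriction
\[
H^*(O_S)\to H^*(O_s)
\]
is an isomorphism. If $G$ is finitely generated, so are these modules.
\end{proposition}

\begin{proof}
Given $S$, $N$ and $s$, let $K^k(O)$ be the $k$-th hypercohomology on $O_S$ of the cone of $G\to R\theta_{s*}G$, where $\theta_s\colon\w{N^d}\to\w{S\times M^d}$. There is an exact sequence
\[
\cdots\to H^k(O_S)\to H^k(O_s)\to K^k(O)\to H^{k+1}(O_S)\to\cdots,
\]
and the $K^k$ have Mayer--Vietoris sequences for open coverings. They vanish for $k<-1$, and for $k>\dim T+d$ by Lemma \ref{sheaves}(1). So it suffices to find, for each $k$ and $O$, a partition which ensures $K^k(O)=0$.

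Suppose that $O$ is a tower with base $V$. Then the partition $\{V,T\setminus V\}$ works for all $k$. Indeed $O_S$ and $O_s$ are both empty if $S\subset T\setminus V$, and are both acyclic if $S\subset V$, by Proposition \ref{vietoris}.

In general we use induction on $k$ and, for fixed $k$, on the number of towers needed to write $O$ as in Lemma \ref{towers}. Let $O=W\cup O'$, where $W$ is a tower and $O'$ is a union of fewer towers. We have an exact sequence
\[
K^{k-1}(W\cap O')\to K^k(O)\to K^k(W)\oplus K^k(O').
\]
A common refinement of the partitions that kill the three outer terms kills $K^k(O)$.

The same double induction, with $H^k$ in place of $K^k$, shows that every open definable subset of $N^d$ has finitely generated cohomology when $G$ is finitely generated.
\end{proof}

For the rest of the section, $X\subset M^e\times M^d$ is open and definable, and
\[
f\colon X\to M^e\times M^m,\qquad f(t,x)=(t,f_t(x)),
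\]
is continuous and definable. Fix $k$. Let $N$ be an extension, $(t,b)\in N^e\times N^m$ and $p=\tp(t,b/M)$. Restriction gives a map
\[
\beta_{t,b}\colon(R^kf_*G)_p=\varinjlim_V H^k(f^{-1}(V))\longrightarrow(R^kf_{t*}G)_b=\varinjlim_B H^k(f_t^{-1}(B)).
\]
Here $V$ ranges over the open $M$-definable sets in $p$, and $B$ over the open boxes of $N^m$ containing $b$. We want to show that $\beta_{t,b}$ is an isomorphism. The obstacle is that the boxes $B$ are not defined over $M$, and we get around it by treating their endpoints as new variables.

Let $\mathcal B\subset M^{2m}$ be the open set of tuples $s=(u,v)$ with $u_i<v_i$ for all $i$, and let $B_s=\prod_i(u_i,v_i)$. Put $T=M^e\times\mathcal B$ and
\[
O=\{(t,s,x):(t,s)\in T,\ (t,x)\in X,\ f_t(x)\in B_s\}.
\]
This is an open set with fibres $O_{t,s}=f_t^{-1}(B_s)$. Fix a partition $\mathcal P$ of $T$ into cells as in Proposition \ref{openfam}. For $S\subset T$ open and definable, consider also the open set
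\[
\Omega_S=\{(t,y,s):(t,s)\in S,\ y\in B_s\}\subset(M^e\times M^m)\times M^{2m}.
\]

\begin{lemma}\label{descent}
Let $W\subset\Omega_S$ be a tower over $M^e\times M^m$ with base $V$. There is a homomorphism $\gamma\colon H^k(O_S)\to H^k(f^{-1}(V))$ with the following properties.
\begin{enumerate}
\item If $(t,b,s)\in W(N)$ and $\xi\in H^k(O_S)$, then $\beta_{t,b}$ sends the germ of $\gamma(\xi)$ to the germ at $b$ of $\xi|_{O_{t,s}}$.
\item Let $V_0$ be an open definable set containing $\{t\}\times B_s$ for all $(t,s)\in S$. If $\xi$ is the pullback of $\alpha\in H^k(f^{-1}(V_0))$ under $(t,s,x)\mapsto(t,x)$, then $\gamma(\xi)=\alpha|_{f^{-1}(V)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $W'=\{(t,s,x):(t,x)\in X,\ (t,f_t(x),s)\in W\}$ is contained in $O_S$. Up to the order of the coordinates it is the pullback of $W$ along $f$, hence a tower over $X$ with base $f^{-1}(V)$. By Proposition \ref{vietoris} there is a unique class $\gamma(\xi)$ on $f^{-1}(V)$ whose pullback to $W'$ is $\xi|_{W'}$. Point (2) is then clear.

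For (1), the set $U=\{y\in N^m:(t,y,s)\in W(N)\}$ is an open neighbourhood of $b$, and $x\mapsto(t,s,x)$ maps $f_t^{-1}(U)$ into $W'(N)$. So $\xi$ and $\gamma(\xi)$ induce the same class on $f_t^{-1}(U)$.
\end{proof}

\begin{proposition}\label{basechange}
There is a definable set $Z\subset M^e$, with $\dim Z<e$, such that for every extension $N$ and every $t\in N^e\setminus Z(N)$ the natural map
\[
\theta_t^*R^kf_*G\to R^kf_{t*}G
\]
is an isomorphism. In particular, for $e=0$ there is no exceptional set.
\end{proposition}

\begin{proof}
Let $T^\circ$ be the union of the open cells of $\mathcal P$. Let $Z$ be the set of $t$ for which $(T^\circ)_t$ is not dense in $\mathcal B$. Since $\dim(T\setminus T^\circ)<e+2m$, we have $\dim Z<e$. Fix $t\in N^e\setminus Z(N)$ and $b\in N^m$. Every open box $B\ni b$ contains the closure of a box $B_s\ni b$ with $(t,s)\in T^\circ(N)$, because the remaining conditions on $s$ define a non-empty open set.

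\emph{The map $\beta_{t,b}$ is surjective.} A germ at $b$ is represented by some $\eta\in H^k(O_{t,s})$, with $b\in B_s$ and $(t,s)\in S(N)$ for an open cell $S\in\mathcal P$. By the choice of $\mathcal P$, $\eta$ is the restriction of some $\xi\in H^k(O_S)$. By Lemma \ref{towers} there is a tower $W\subset\Omega_S$ with $(t,b,s)\in W(N)$. Now apply Lemma \ref{descent}(1).

\emph{The map $\beta_{t,b}$ is injective.} Let $\alpha\in H^k(f^{-1}(V_0))$ represent an element of the kernel. Choose open boxes $B'\ni t$ and $B\ni b$ over $N$ such that $B'\times B\subset V_0(N)$ and $\alpha$ vanishes on $f_t^{-1}(B)$. Choose $s$ with $b\in B_s$, $\ov{B_s}\subset B$ and $(t,s)\in T^\circ(N)$. Then $(t,s)$ lies in the interior of the $M$-definable set
\[
\{(t',s')\in T:\{t'\}\times B_{s'}\subset V_0\}.
\]
By Lemma \ref{towers} and Proposition \ref{vietoris}, there is an open acyclic $M$-definable set $S$, contained in this set and in a cell of $\mathcal P$, with $(t,s)\in S(N)$. The pullback $\xi$ of $\alpha$ to $O_S$ vanishes on $O_{t,s}$, so $\xi=0$ by the choice of $\mathcal P$. Take a tower $W\subset\Omega_S$ with $(t,b,s)\in W(N)$, and let $V$ be its base. By Lemma \ref{descent}(2), $\alpha$ vanishes on $f^{-1}(V)$. So its germ is zero.

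It remains to check the stalk at an arbitrary type $q\in\w{N^m}$. Let $b$ realize $q$ in $N'\succ N$, and let $f'_t$ be the interpretation of $f_t$ in $N'$. Consider
\[
(R^kf_*G)_{\theta_t(q)}\to(R^kf_{t*}G)_q\to(R^kf'_{t*}G)_b.
\]
The composite is an isomorphism by what we have proved for $M$ and $N'$. So is the second arrow, by what we have proved for $N$ and $N'$ with $e=0$. Hence so is the first.
\end{proof}

\begin{proposition}\label{constr}
If $e=0$ and $G$ is finitely generated, then $R^kf_*G$ is constructible.
\end{proposition}

\begin{proof}
Now $T=\mathcal B$ and $O_s=f^{-1}(B_s)$. Partition each open cell $S\in\mathcal P$ as in Theorem \ref{boxes}, and keep only the open cells $S'\subset S$. There are finitely many such $S'$ in all, and their union is dense in $\mathcal B$. Let $Y_{S'}$ be the definable set of those $y\in M^m$ for which the boxes $B_s\ni y$ with $s\in S'$ form a basis of neighbourhoods of $y$. By density and finiteness, the sets $Y_{S'}$ cover $M^m$.

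Fix $S'\subset S$ and put $L=H^k(O_S)$, a finitely generated module. For $N\succ M$ and $s\in S(N)$, the restriction $\rho_s\colon L\to H^k(O_s)$ is an isomorphism.

\begin{claim}
If $s,s'\in S'(N)$ and $B_s\subset B_{s'}$, then $\rho_s(\xi)=\rho_{s'}(\xi)|_{O_s}$ for all $\xi\in L$.
\end{claim}

Let $Q\subset N^{2m}$ be the smallest closed box containing $s$ and $s'$. By Theorem \ref{boxes}, they lie in the same definably connected component $E$ of $S(N)\cap Q$. For $u\in Q$ we have $B_s\subset B_u$, so $E\times O_s\subset O_S(N)$. Consider the function
\[
E\to H^k(O_s),\qquad u\mapsto\xi|_{\{u\}\times O_s}.
\]
By Corollary \ref{homotopy}(1), it is constant on each cell and on each product of intervals contained in $E$. So it has finitely many level sets, all definable. It is also locally constant, since $E$ is open in $Q$. Therefore it is constant. Comparing its values at $s$ and $s'$ proves the claim.

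Let $b\in Y_{S'}(N)$ and $s\in S'(N)$ with $b\in B_s$. We can compute the stalk at $b$ using only boxes with parameter in $S'(N)$. By the claim, the composite
\begin{equation}\label{stalk}
L\xrightarrow{\ \rho_s\ }H^k(O_s)\longrightarrow\varinjlim_{B\ni b}H^k(f(N)^{-1}(B))
\end{equation}
is an isomorphism, where $f(N)$ is the interpretation of $f$ in $N$.

Write $\Omega_{S'}$ as a finite union of towers over $M^m$. Their bases cover $Y_{S'}$. Let $W\subset\Omega_{S'}\subset\Omega_S$ be one of them, with base $V$. The map $\gamma\colon L\to H^k(f^{-1}(V))$ of Lemma \ref{descent} defines a morphism from the constant sheaf $L$ to $R^kf_*G$ over $V$. Let $p$ be a type in $V\cap Y_{S'}$, realized by $b$ in $N\succ M$, and choose $s$ with $(b,s)\in W(N)$. By Lemma \ref{descent}(1), the map $L\to(R^kf_*G)_p$ followed by $\beta_b$ is the isomorphism \eqref{stalk}. By Proposition \ref{basechange}, $\beta_b$ is an isomorphism. Hence $R^kf_*G$ is constant with stalk $L$ on $V\cap Y_{S'}$. Finitely many such sets cover $M^m$.
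\end{proof}

\section{Finiteness results for cohomology}

We now pass to arbitrary definable sets. The idea is to compare a constructible sheaf with the direct image of its restriction to the cells of top dimension. By the previous section, the difference between the two is constructible, and it lives on a set of smaller dimension. Both the statement and this induction are modelled on Deligne's finiteness and generic base change theorems in \'etale cohomology \cite{Del77}.

We say that a property holds for {\bf almost all} $t$ if there is a definable $Z\subset M^e$, with $\dim Z<e$, such that it holds for every extension $N$ and every $t\in N^e\setminus Z(N)$.

\begin{theorem}\label{direct}
Let $X\subset M^e\times M^n$ and $Y\subset M^e\times M^m$ be definable, where $e\ge0$. Let $f\colon X\to Y$ be a continuous definable map commuting with the projections to $M^e$, and let $\F$ be a constructible sheaf on $X$.
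\begin{enumerate}
\item The sheaves $R^kf_*\F$ are constructible, and vanish for $k>\dim X$.
\item For almost all $t$, the natural map $\theta_t^*Rf_*\F\to Rf_{t*}\theta_t^*\F$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The vanishing follows from Lemma \ref{sheaves}(1), so only finitely many degrees matter.

Suppose first that $X$ is a cell and $\F$ is constant. The direct images on $Y$ and $Y_t$ are the restrictions of those on the ambient spaces, so we may assume $Y=M^e\times M^m$. Since $X$ is definably homeomorphic to an open cell, (1) follows from Proposition \ref{constr}. Let $D$ be the projection of $X$ to $M^e$. If $D$ is open, the homeomorphism can be taken to preserve the first $e$ coordinates, and (2) follows from Proposition \ref{basechange}. Otherwise $\dim\ov D<e$, and both sides of (2) vanish for $t\notin\ov D(N)$.

In general we use induction on $\dim X$. Call a bounded complex of sheaves $\mathcal K$ on $X$ \emph{admissible} if $Rf_*\mathcal K$ has constructible cohomology sheaves and (2) holds for $\mathcal K$. By Lemma \ref{sheaves}(2) and the five lemma, if two terms of a distinguished triangle are admissible, so is the third. In particular, a bounded complex with admissible cohomology sheaves is admissible.

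By Lemma \ref{topcells} there is a disjoint union $U$ of finitely many cells, each open in $X$, such that $\F$ is constant on each of them and $X'=X\setminus U$ has smaller dimension than $X$. Let $j\colon U\to X$ and $i\colon X'\to X$ be the inclusions, and consider the distinguished triangle
\[
\F\to Rj_*j^*\F\to\mathcal K\to\F[1].
\]
By the case of cells, the theorem holds for $j^*\F$ and each of the maps $j$ and $f\circ j$. So $Rf_*Rj_*j^*\F$ has constructible cohomology. Moreover, for almost all $t$, in
\[
\theta_t^*Rf_*Rj_*j^*\F\to Rf_{t*}\theta_t^*Rj_*j^*\F\to Rf_{t*}Rj_{t*}\theta_t^*j^*\F
\]
the second arrow and the composite are isomorphisms, and hence so is the first arrow. Thus $Rj_*j^*\F$ is admissible.

The complex $\mathcal K$ is bounded. Its cohomology sheaves vanish on $U$, and they are constructible by (1) for $j$. So they have the form $i_*\F'$, with $\F'$ constructible on $X'$. Since $i$ is a closed embedding, $i_*$ is exact and commutes with $\theta_t^*$. The induction hypothesis for $f\circ i$ then shows that each $i_*\F'$ is admissible. So $\mathcal K$ is admissible, and therefore so is $\F$.
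\end{proof}

Recall that a definable space is obtained by gluing finitely many definable sets, its charts, along open definable subsets \cite[Ch.~10]{Dries98}. The definitions of $\w X$ and of constructible sheaves apply to it unchanged.

\begin{corollary}\label{finite}
Let $X$ be a definable space and $\F$ a constructible sheaf on $X$. Then each $H^k(X;\F)$ is a finitely generated $\Lambda$-module, and is zero for $k>\dim X$.
\end{corollary}

\begin{proof}
For a definable set, apply Theorem \ref{direct}(1) with $e=0$ and $Y$ a point. For a space, use Mayer--Vietoris and induction on the number of charts, noting that an open definable subset of a chart is again a chart. The vanishing is Lemma \ref{sheaves}(1).
\end{proof}

\section{Elementary extensions and change of language}

Let $N$ be an extension of $M$. Our definition covers elementary extensions and o-minimal expansions at the same time. The passage from constructible to arbitrary sheaves by direct limits is as in \cite{EP15}.

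\begin{theorem}\label{invariance}
For every definable space $X$ and every sheaf $\F$ on $X$, the map
\[
\theta^*\colon H^*(X;\F)\to H^*(X(N);\theta^*\F)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
By Mayer--Vietoris and the five lemma, we may assume that $X$ is a definable set. If $\F$ is constructible, apply Theorem \ref{direct}(2) with $e=0$ and $Y$ a point. In general $\F$ is a filtered direct limit of constructible sheaves by Lemma \ref{sheaves}(3), and both sides commute with such limits by Fact \ref{spectral}(1).
\end{proof}

The result extends to type-definable sets, closed or not.

\begin{corollary}
Let $A\subset\w X$ be an intersection of sets $\w{X_i}$, with $X_i\subset X$ definable. For every sheaf $\F$ on $A$, the map $H^*(A;\F)\to H^*(\theta^{-1}(A);\theta^*\F)$ is an isomorphism. In particular, every fibre of $\theta$ has the cohomology of a point.
\end{corollary}

\begin{proof}
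We may assume that the family $(X_i)$ is directed. The sheaf $\F$ is the restriction to $A$ of its direct image on $\w X$. Apply Theorem \ref{invariance} to each $X_i$ and pass to the limit by Fact \ref{spectral}(2).
\end{proof}

\section{Definable families}

The trivialization theorem for definable families requires a field. Its cohomological counterpart does not.

\begin{theorem}\label{families}
Let $X\subset T\times M^n$ be definable and let $\F$ be a constructible sheaf on $X$. There is a finite partition of $T$ into cells $S$ such that, for every extension $N$ and every $t\in S(N)$, the restriction
\[
H^*(X_S;\F)\to H^*(X_t;\F)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
We use induction on $\dim T$. We may assume that $T$ is a cell, and then that it is an open cell in $M^e$. Apply Theorem \ref{direct} to the projection $f\colon X\to T$. Decompose $T$ into cells, compatibly with the exceptional set $Z$, so that all the $R^kf_*\F$ are constant on each cell. The cells which are not open are handled by induction. An open cell $S$ is acyclic and disjoint from $Z$. So the Leray spectral sequence and Theorem \ref{direct}(2) give, for $t\in S(N)$,
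\[
H^k(X_S;\F)\cong H^0(S;R^kf_*\F)\cong(R^kf_*\F)_{\tp(t/M)}\cong H^k(X_t;\F).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{corollary}\label{monotone}
Let $\F$ be a constructible sheaf on $Y$, and let $(Y_t)_{t\in I}$ be a definable family of subsets of $Y$, indexed by an interval, with $Y_t\subset Y_{t'}$ for $t\le t'$. There is a finite set $\Sigma\subset I$ such that the restriction $H^*(Y_{t'};\F)\to H^*(Y_t;\F)$ is an isomorphism whenever $t\le t'$ and $[t,t']\cap\Sigma=\emptyset$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{families} to $X=\{(t,y):y\in Y_t\}$, and let $\Sigma$ consist of the cells which are points. If $t\le t'$ lie in the same cell $S$, the maps $Y_t\to X_S$ given by $y\mapsto(t,y)$ and $y\mapsto(t',y)$ are homotopic over $Y$. So the isomorphism $H^*(X_S;\F)\to H^*(Y_t;\F)$ is the composite of the isomorphism $H^*(X_S;\F)\to H^*(Y_{t'};\F)$ with the restriction.
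\end{proof}

To identify the limit of such a family we need proper base change. For structures with definable Skolem functions, base change theorems are developed in \cite{EP20} by means of normality. We give a direct argument.

\begin{theorem}\label{proper}
Let $Q$ be a closed box, $X$ a closed definable subset of $T\times Q$, and $\F$ a constructible sheaf on $X$. Let $T'\subset T$ be definable, and let $\pi\colon X\to T$ and $\pi'\colon X_{T'}\to T'$ be the projections. Then the natural map $(R\pi_*\F)|_{T'}\to R\pi'_*(\F|_{X_{T'}})$ is an isomorphism.
\end{theorem}

\begin{proof}
Extending $\F$ by zero, we may assume $X=T\times Q$. By Theorem \ref{direct}(1) we can project one coordinate at a time, so we may assume that $Q=[a,b]$ is an interval. If the theorem holds for two terms of a short exact sequence of sheaves, it holds for the third. By Lemma \ref{topcells} and induction on dimension, $\F$ has a finite filtration with quotients $G_C$, where $C\subset T\times Q$ is a cell and $G_C$ is a constant sheaf on $C$ extended by zero. So it suffices to treat these sheaves.

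Let $D\subset T$ be a cell and $h\colon D\to Q$ a continuous definable function. Write $[a,h]_D=\{(t,y):t\in D,\ a\le y\le h(t)\}$, and similarly for other intervals. Let $Z$ be the closure in $T\times Q$ of $[a,h]_D\cup(T\times\{a\})$. It is stable under the maps $(t,y)\mapsto(t,\min(y,u))$, for $u\in Q$. So for every definable $U\subset T$, the set $Z_U$ deformation retracts over $U$ onto $U\times\{a\}$. By Corollary \ref{homotopy}(2), for every sheaf $\mathcal E$ on $T$ the map $\mathcal E\to R(\pi|_Z)_*(\pi|_Z)^*\mathcal E$ is an isomorphism, and the same is true over $T'$. Hence the theorem holds for the sheaf $(\pi|_Z)^*\mathcal E$ extended by zero. Since $Z\cap(D\times Q)=[a,h]_D$, the choice $\mathcal E=G_D$ gives the theorem for $G_{[a,h]_D}$.

Symmetrically it holds for $G_{[h,b]_D}$, and taking $h=b$ it holds for $G_{D\times Q}$. Every cell in $T\times Q$ is a graph $\Gamma(h)$ or a band $(h,h')_D$. We conclude by the exact sequences
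\begin{gather*}
0\to G_{D\times Q}\to G_{[a,h]_D}\oplus G_{[h,b]_D}\to G_{\Gamma(h)}\to0,\\
0\to G_{(h,h')_D}\to G_{D\times Q}\to G_{[a,h]_D}\oplus G_{[h',b]_D}\to0.\qedhere
\end{gather*}
\end{proof}

The next theorem was proved over fields in \cite[Thm.~10.3]{BF}. Question 10.9 there asks whether a group suffices. In fact no algebraic structure is needed.

\begin{theorem}\label{limit}
Let $c\in M$, and let $(Y_t)_{t>c}$ be a definable family of definably compact subsets of $Y$ with $Y_t\subset Y_{t'}$ for $t\le t'$. Let $A=\bigcap_{t>c}Y_t$ and let $\F$ be a constructible sheaf on $Y$. Then for all $t$ sufficiently close to $c$, the restriction $H^*(Y_t;\F)\to H^*(A;\F)$ is an isomorphism.
\end{theorem}

\begin{proof}
Fix $t_1>c$ and a closed box $Q\supset Y_{t_1}$, and let $T=[c,t_1)$. Let $Z\subset T\times Q$ be the set with fibres $Z_t=\bigcap_{t'>t}Y_{t'}$. It is closed in $T\times Q$, and $Z_c=A$. By Theorem \ref{proper} with $T'=\{c\}$,
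\[
H^*(A;\F)=\varinjlim_{t\to c^+}H^*(Z_{[c,t]};\F).
\]
The maps $(u,y)\mapsto(\max(u,v),y)$, for $v\in[c,t]$, deform $Z_{[c,t]}$ over $Y$ onto $\{t\}\times Z_t$. So the projection $Z_{[c,t]}\to Z_t$ induces an isomorphism in cohomology. Since $Y_t\subset Z_t\subset Y_{t'}$ for $c<t<t'$, we obtain $H^*(A;\F)=\varinjlim H^*(Y_t;\F)$. By Corollary \ref{monotone}, the maps of this direct system are isomorphisms near $c$.
\end{proof}

\begin{remark}
Some hypothesis on $\F$ is needed, even over $\R$. Take $Y_t=[0,t]$, and let $\F$ be the direct sum of the skyscraper sheaves $\Z$ at the points $1/n$. Then $H^0(A;\F)=0$, but $H^0(Y_t;\F)\ne0$ for every $t>0$.
\end{remark}

\section{Acyclic coverings}

In this section $M$ expands an ordered group and $\Lambda=\Z$. By Lemma \ref{sheaves}(4), acyclicity can be tested with coefficients in $\Z$, which we omit. We write $d(x,K)$ for the distance from $x$ to $K$ in the sup norm.

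For a finite family $(K_i)$ and a non-empty set of indices $I$, put $K_I=\bigcap_{i\in I}K_i$. We call the family {\bf good for $A$} if every $K_I\cap A$ is empty or acyclic. Question 7.3 of \cite{BF} asks whether every definably compact set $X$ has a finite open covering which is good for $X$. Over a field this follows by triangulation; for related results in the semi-linear case see \cite{Ele18}. We prove it in general by induction on dimension. The following lemma takes the place of a collar around a closed subset.

\begin{lemma}\label{collar}
Let $X$ be definably compact, $\phi\colon X\to M$ continuous and definable, and $L$ a closed definable subset of $\phi^{-1}(0,t_1)$. There is $t_0\in(0,t_1)$ such that, for every interval $J\subset(0,t_0)$ and every $t\in J$, the restriction $H^*(L\cap\phi^{-1}(J))\to H^*(L\cap\phi^{-1}(t))$ is an isomorphism.
\end{lemma}

\begin{proof}
Identify $L$ with $\{(\phi(x),x):x\in L\}$, which is closed in $(0,t_1)\times Q$ for any closed box $Q\supset X$. By Theorem \ref{direct}, the sheaves $R^k(\phi|_L)_*\Z$ are constant on some interval $(0,t_0)$. Apply Theorem \ref{proper} to $J$ and to $\{t\}$, and use the Leray spectral sequence and the acyclicity of $J$.
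\end{proof}

\begin{theorem}\label{goodcover}
Let $X$ be definably compact and let $\mathcal A$ be a finite family of closed definable subsets of $X$. Then $X$ has a finite covering by closed definable sets which is good for every $A\in\mathcal A$. It also has such a covering by relatively open definable sets.
\end{theorem}

\begin{proof}
We prove the first statement by induction on $\dim X$, for all o-minimal expansions of groups at once. By Lemma \ref{topcells}, $X$ is the disjoint union of a closed set $X'$ of smaller dimension and finitely many cells $C$, each open in $X$ and each contained in or disjoint from every $A\in\mathcal A$. If $X'=\emptyset$, these cells form the required covering. Otherwise let $\phi=d(\cdot,X')$ on $X$. Each $C$ is closed in $\{\phi>0\}$. We cover separately the regions $\phi\le t$, $t\le\phi\le t'$ and $\phi\ge t'$.

\emph{Step 1.} By induction, $X'$ has a finite covering by non-empty closed definable sets $K_i$ which is good for every $A\cap X'$. Let $K_i^\eps=\{x\in X:d(x,K_i)\le\eps\}$. By Theorem \ref{limit} we can fix $\eps>0$ such that $(K_i^\eps)$ is good for every $A\cap X'$. By the same theorem, for all small $t>0$ the sets
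\[
P_i=K_i^\eps\cap\{\phi\le t\}
\]
form a family which is good for every $A$. For $t\le\eps$ they cover $\{\phi\le t\}$.

\emph{Step 2.} Fix one of the cells $C$. For $L\subset C$ write $L(u)=L\cap\phi^{-1}(u)$. In an elementary extension, take $s>0$ smaller than every positive element of $M$, and let $N$ be the definable closure of $M\cup\{s\}$. By definable choice \cite[Ch.~6, \S1]{Dries98}, $N\succ M$. The set $C(s)$, computed in $N$, is definably compact. Its dimension is less than $\dim X$, because only finitely many fibres of $\phi$ can have dimension $\dim X$.

By induction, $C(s)$ has a finite closed definable covering which is good for $C(s)$ and for all the sets $K_I^\eps\cap C(s)$. Its members are definable over $M\cup\{s\}$, so they have the form $L_j(s)$ for $M$-definable sets $L_j\subset C$. For all small $u>0$ in $M$, the sets $L_j(u)$ form a closed covering of $C(u)$, as this is a first-order condition on $u$. By Theorem \ref{families}, for all small $u$ this covering is also good for $C(u)$ and for all the $K_I^\eps\cap C(u)$. Finally, a definable family with closed fibres is closed over each piece of a finite definable partition of the parameter space \cite[Ch.~6, \S2]{Dries98}. So there is $t_1>0$ such that each $L_j\cap\phi^{-1}(0,t_1)$ is closed in $\phi^{-1}(0,t_1)$.

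\emph{Step 3.} Carry out Step 2 for every $C$. Choose $0<t<t'$ so small that Step 1 applies to $t$, that Step 2 applies to all $u\le t'$, and that Lemma \ref{collar} applies on $(0,t']$ to every $C$ and every intersection $L_J$. Cover $X$ by the closed sets
\[
P_i,\qquad L'_j=L_j\cap\phi^{-1}[t,t'],\qquad C'=C\cap\{\phi\ge t'\}.
\]
Each $C'$ is acyclic. Indeed, $C$ is the union of the relatively closed sets $C\cap\phi^{-1}(0,t']$ and $C'$. The first has the same cohomology as their intersection $C(t')$, by Lemma \ref{collar}. So $H^*(C)\cong H^*(C')$ by Mayer--Vietoris.

Intersections involving only the $P_i$ were treated in Step 1. Any other non-empty intersection lies in a single cell $C$, so it is contained in or disjoint from each $A$. Since $P_i\cap C'=\emptyset$, it is one of
\[
C',\qquad L'_J,\qquad L'_J\cap C'=L_J(t'),\qquad L'_J\cap P_I=L_J(t)\cap K_I^\eps.
\]
The last two are empty or acyclic by Step 2. So is $L'_J$, which has the same cohomology as $L_J(t)$ by Lemma \ref{collar}. This proves the first statement.

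For the second, let $(K_i)$ now be a covering of $X$ by non-empty closed definable sets which is good for every $A$. Define $K_i^\eps$ as before and put $U_i^\eps=\{x\in X:d(x,K_i)<\eps\}$. As $\eps\to0$, the families $U_I^\eps\cap A$ and $K_I^\eps\cap A$ are interleaved, so their cohomology groups have the same direct limit. By Theorem \ref{limit} this limit is $H^*(K_I\cap A)$, and by Corollary \ref{monotone} it is attained by $U_I^\eps\cap A$ for all small $\eps$. So $(U_i^\eps)$ is good for every $A$ when $\eps$ is small.
\end{proof}

Taking $\mathcal A=\{X\}$ and applying Leray's theorem on acyclic coverings, we see that the cohomology of $X$ is the simplicial cohomology of the nerve of a finite open definable covering. Unlike the results of the previous sections, Theorem \ref{goodcover} uses both the group and definable compactness. We leave open whether they are needed.

\begin{question}
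Does every definable set $X$, in every o-minimal structure, have a finite open definable covering which is good for $X$?
\end{question}

\appendix
\section{Sheaves on spectral spaces}

We use without comment the Mayer--Vietoris sequences for two open or two closed subsets and the Leray spectral sequence, which are valid on any topological space. We also need the following results.

\begin{fact}\label{spectral}
Let $E$ be a spectral space and $\F$ a sheaf of modules on $E$.
\begin{enumerate}
\item {\rm\cite[Tag 01FF]{Stacks}} The functors $H^k(E;-)$ commute with filtered direct limits.
\item {\rm\cite[Tag 0A37]{Stacks}} If $A$ is the intersection of a downward directed family of constructible subsets $A_i\subset E$, then $H^k(A;\F)=\varinjlim H^k(A_i;\F)$.
\item {\rm(\cite{Sch92}, \cite[Tag 0A3G]{Stacks})} $H^k(E;\F)=0$ if $k$ exceeds the Krull dimension of $E$.
\item {\rm(Cartan's criterion, \cite[Tag 01EW]{Stacks})} Let $\mathcal U$ be a basis of quasi-compact open sets, closed under pairwise intersections. Suppose that the higher \v Cech cohomology of $\F$ vanishes for every finite covering of a member of $\mathcal U$ by members of $\mathcal U$. Then $H^k(U;\F)=0$ for all $U\in\mathcal U$ and $k>0$.
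\end{enumerate}
\end{fact}

Their consequences below are standard. We include the proofs to make clear that no hypothesis on $M$ is involved.

\begin{lemma}\label{sheaves}
Let $X$ be a definable set or space.
\begin{enumerate}
\item $H^k(X;\F)=0$ for every sheaf $\F$ and every $k>\dim X$.
\item Constructible sheaves are closed under kernels, cokernels and extensions.
\item Every sheaf on $X$ is a filtered direct limit of constructible sheaves.
\item If $X$ has the cohomology of a point with coefficients in $\Z$, it is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\dim p$ be the least dimension of a set in the type $p$. Suppose that $q\neq p$ lies in the closure of $p$. Work in a chart containing $q$, and choose $D\in p\setminus q$ of dimension $\dim p$. Then $\ov D\setminus D\in q$, so $\dim q<\dim p$. Hence $\w X$ has Krull dimension at most $\dim X$, and Fact \ref{spectral}(3) applies.

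(2) Suppose that the stalk $\F_p$ is finitely generated, hence finitely presented. Near $p$ there is a morphism from the constant sheaf $\F_p$ to $\F$ which is the identity at $p$, and its germ at $p$ is unique. The sheaf $\F$ is constant on some set in $p$ if and only if this morphism is an isomorphism on some set in $p$. By compactness, $\F$ is constructible if and only if this happens for every $p$. Near $p$, these morphisms commute with any given morphism between sheaves whose stalks at $p$ are finitely generated. The assertion now follows from the five lemma.

(3) Every sheaf is the cokernel of a morphism between direct sums of sheaves $\Lambda_U$, with $U$ open and definable. As $\w U$ is quasi-compact, each summand of the source maps into a finite subsum of the target. So the sheaf is a filtered direct limit of cokernels of morphisms between finite sums, and these are constructible by (2).

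(4) By Fact \ref{spectral}(1), $X$ has the cohomology of a point with coefficients in any free Abelian group. Every Abelian group has a free resolution with two terms, and we conclude by the long exact sequence.
\end{proof}

\end{document}
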